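\documentclass[twocolumn,aps,pra]{revtex4}
\usepackage{amssymb,amsfonts,amsmath,bm}
\usepackage[T1]{fontenc}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{{\cal G}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}

\begin{document}

\title{Nearly complete conversion of a Bose-Einstein condensate into topological states in plaquettes and lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Einstein-de Haas effect for an $F=1$ condensate in arrays of microtraps with the symmetry of a regular polygon, and in square and hexagonal lattices. The $m_F=-1$ level is lifted by a quadratic Zeeman shift. We prove that a swept uniform magnetic field moves any prescribed fraction of the atoms, arbitrarily close to one, from $m_F=1$ to a single vortex state of $m_F=0$. This holds for the three-dimensional Gross-Pitaevskii equation in the limit of weak spin-dependent interactions, for any repulsive density interaction and a generic symmetric trap of any depth. In the same limit a constant resonant field transfers a vanishing fraction. We also find all vortices of the limiting state. A finite array contains exactly one. A lattice contains an antivortex on every twofold axis, a vortex on every other rotation axis, and no others.
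\end{abstract}
\maketitle

\section{Introduction}

Optical traps hold all Zeeman sublevels at once, so the spin of a condensate becomes a dynamical variable. Contact collisions conserve the magnetization. Dipolar forces exchange it for orbital angular momentum, and a cloud that depolarizes starts to rotate. This Einstein-de Haas effect was predicted for chromium~\cite{Cr} and, as a resonant process, for rubidium~\cite{Rb}. It has since been observed in a europium condensate~\cite{Eu}.

Dipolar resonances also occur in optical lattices~\cite{lattice}, where the rotational symmetry is discrete. \'Swis{\l}ocki, Sowi\'nski, Brewczyk, and Gajda~\cite{source} simulated rubidium in a square plaquette and found two kinds of $m_F=0$ states. One is a single discrete vortex. The other has vortices on the four sites, with a fifth vortex and four antivortices hidden at low density. The yield was small, 50 atoms out of 4000 for the discrete vortex. Symmetry alone does not determine such patterns, since it fixes the charge on an $n$-fold axis only modulo $n$ and allows further zeros elsewhere~\cite{pseudo}.

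Larger yields have been obtained numerically in single axially symmetric traps. Zhang {\it et al.}~\cite{Zhang} slowly inverted the field and put nearly all atoms of a large oblate cloud into a doubly quantized vortex. \'Swis{\l}ocki, Gajda, and Brewczyk~\cite{chirp} proposed to follow the population-dependent resonance, and moved almost half of 50--100 atoms to $m_F=0$. They noted that going further requires the position of the resonance at large population. The underlying phase locking is known as autoresonance~\cite{auto}. On the rigorous side, Bachmann and Schraven~\cite{BS} proved an adiabatic theorem for the ground state of a scalar condensate at any repulsive coupling.

In this article we prove that both the discrete vortex and the periodic vortex array can be created with a yield arbitrarily close to one, and we determine their vortices exactly. We use no tight-binding or few-mode approximation, and the density interaction may be strong. The results extend from the square plaquette to all polygonal symmetries and to the square, triangular, honeycomb, and kagome lattices.

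Sec.~\ref{system} introduces the model and Sec.~\ref{results} states the results. We derive the vortex patterns in Sec.~\ref{vortices}, the dynamics in Sec.~\ref{dynamics}, and the nonvanishing of the dipolar coupling in Sec.~\ref{amplitudes}. Sec.~\ref{square} treats the potential of Ref.~\cite{source} explicitly. Stability is the subject of Sec.~\ref{stability}, and Sec.~\ref{conclusions} concludes.

\section{Description of the system}
\label{system}

We set $\hbar=m=1$. The trap is
\begin{equation}
V=\tfrac12\omega_\bot^2(x^2+y^2)+\tfrac12\omega_z^2z^2+U({\bf r}),
\end{equation}
with $\omega_z>0$. The function $U$ is smooth and bounded with all its derivatives. It is even in $z$ and invariant under a planar group $\Gamma$ of one of two kinds.

For a {\it finite array}, $\Gamma$ is the full symmetry group of a regular $n$-gon, $n\ge3$, and $\omega_\bot>0$. For a {\it lattice}, $\Gamma$ is the full group of the square ($n=4$) or hexagonal ($n=6$) lattice, and $\omega_\bot=0$. Wavefunctions are then periodic, and integrals and the atom number $N$ refer to one cell. In both cases the $z$ axis is an $n$-fold axis and $y=0$ is a mirror.

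The spinor $\psi=(\psi_+,\psi_0,\psi_-)^T$ is normalized to one. Its density is $\rho=|\psi|^2$ and its spin density is ${\bf F}=\psi^\dagger\hat{\bf F}\psi$. With $\hat S=1-\hat F_z={\rm diag}(0,1,2)$, the loss of magnetization per atom is $s=\langle\psi,\hat S\psi\rangle$. The energy per atom is $E+\eps D-\Delta(t)s$, where
\begin{align}
E&=\int\Big(\tfrac12|\nabla\psi|^2+V\rho+\tfrac g2\rho^2+2q|\psi_-|^2\Big),\\
D&=\|P{\bf F}\|^2+\kappa\|{\bf F}\|^2 .
\end{align}
Here $P$ is the projector ${\bf k}{\bf k}^T/k^2$ in momentum space. The Zeeman splitting $\Delta$ between $m_F=1$ and $m_F=0$ is set by a uniform field along $z$, and it is the only quantity varied in time. The constant $q$ is a quadratic Zeeman shift, which can be produced by microwave dressing~\cite{dress}. At $q=0$ this is the energy used in Ref.~\cite{source}.

In terms of the contact constants $c_0,c_2$ and the dipolar constant $\gamma^2$,
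\begin{equation}
g=Nc_0>0,\quad \eps=2\pi\gamma^2N,\quad \kappa=\frac{c_2}{4\pi\gamma^2}-\frac13 .
\end{equation}
For $^{87}$Rb, $\eps/g\approx3\times10^{-3}$ and $\kappa\approx-1$. We therefore take $\eps$ small at fixed $g$, $\kappa$, $q$, and $V$.

The Gross-Pitaevskii (GP) equation reads
\begin{equation}
\label{GP}
i\dot\psi=\big[-\tfrac12\nabla^2+V+g\rho+q\hat S(\hat S-1)-\Delta\hat S\big]\psi+\eps Y,
\end{equation}
with $Y(\psi)=2(P{\bf F}+\kappa{\bf F})\cdot\hat{\bf F}\psi$. Let $\Sigma$ be the energy space, with $\|\psi\|_\Sigma^2=\int[|\nabla\psi|^2+(1+|V|)\rho]$. By the Sobolev inequality and the boundedness of $P$ on $L^3$, the map $Y:\Sigma\to L^2$ is Lipschitz on bounded sets. Eq.~(\ref{GP}) is locally well posed in $\Sigma$ by the usual Strichartz argument for cubic equations~\cite{wellposed}, and a solution continues as long as its $\Sigma$ norm is bounded. It obeys
\begin{align}
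\frac{d}{dt}(E+\eps D)&=\Delta\,\dot s,\qquad \dot s=\eps\tau, \label{balance}\\
\tau=\partial_\theta D(e^{i\theta\hat S}\psi)\big|_{\theta=0}&=2\im\langle\hat S\psi,Y\rangle . \label{torque}
\end{align}
We call $\tau$ the dipolar torque. On bounded sets $|\tau|\le C\sqrt s$.

The dynamics preserves the conditions
\begin{equation}
\label{sector}
\psi(R{\bf r})=e^{i\vartheta\hat S}\psi({\bf r}),\quad
\psi(x,y,-z)=e^{i\pi\hat S}\psi({\bf r}),
\end{equation}
where $R$ is any rotation in $\Gamma$ and $\vartheta$ is its angle. The polarized initial state satisfies them, and we impose them throughout. They define a space ${\cal H}_+$, ${\cal H}_0$, or ${\cal H}_-$ for each component.

\section{Einstein-de Haas effect in a swept field}
\label{results}

The condensate will be led through the states
\begin{equation}
\Psi_s=(\sqrt{1-s}\,f,\ \sqrt s\,u,\ 0)^T,\qquad 0\le s\le1 .
\end{equation}
Here $f$ and $u$ are the normalized lowest eigenfunctions in ${\cal H}_+$ and ${\cal H}_0$ of
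\begin{equation}
\label{self}
h=-\tfrac12\nabla^2+V+g\rho_s,\quad \rho_s=(1-s)|f|^2+s|u|^2 .
\end{equation}
Their eigenvalues are $\mu_+$ and $\mu_0$, and $\Delta_s=\mu_0-\mu_+$ is the position of the first resonance at population $s$. The initial state is $\Psi_0$, the polarized ground state of $E$.

{\bf Result A.} {\it For every $V$, $g$, and $s\in[0,1]$, the problem (\ref{self}) has a unique solution up to phases. Both eigenvalues are simple, the solution depends smoothly on $s$ and $V$, and $d\Delta_s/ds>0$. Outside the plane $z=0$, the function $u$ vanishes on the rotation axes of $\Gamma$ and nowhere else. Its charge is $-1$ on axes of order two and $+1$ on all other axes.}

A finite array thus has exactly one vortex at every barrier height. In the square lattice, sites and plaquette centers carry charge $+1$ and bond midpoints carry $-1$. One plaquette of this lattice shows the nine singularities seen in Ref.~\cite{source}. The sites of a kagome lattice lie on twofold axes, so each holds an antivortex.

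We choose $f>0$ and $u(x,-y,z)=u^*(x,y,z)$, and identify $u=u_x+iu_y$ with a planar vector. In the state $e^{i\theta\hat S}\Psi_s$ we have $F_z=(1-s)f^2$ and $F_x+iF_y=\sqrt{2s(1-s)}\,e^{i\theta}fu$. The divergences of $fu$ and $ifu$ are respectively even and odd in $y$. Hence
\begin{align}
D={}&D_0(s)+\sqrt{2s(1-s)^3}\,d_1\cos\theta\nonumber\\
&+s(1-s)\,d_2\cos2\theta, \label{Dtheta}
\end{align}
where $D_0$ does not depend on $\theta$, and
\begin{align}
d_1(s)&=2\langle f^2\hat{\bf z},P(fu)\rangle,\nonumber\\
d_2(s)&=\|P(fu)\|^2-\|P(ifu)\|^2 . \label{d12}
\end{align}
These are the amplitudes for flipping one and two spins. The energy cost of populating $m_F=-1$ is described by
\begin{equation}
A_s=h+2q+\mu_+-2\mu_0\quad\text{on }{\cal H}_- .
\end{equation}

{\bf Result B.} {\it Let $0<s_*<1$ and assume:

(i) $d_1(0)\ne0$, and $d_1,d_2$ have no common zero in $[0,s_*]$;

(ii) $A_s$ is invertible for $s\in[0,s_*]$.

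\noindent Then for all small $\eps$ there are a time $T\le C/\eps$ and a piecewise continuous $\Delta(t)$, with $|\Delta|\le C$, such that the solution of (\ref{GP}) starting from $\Psi_0$ satisfies
\begin{equation}
\label{main}
\|\psi(T)-e^{i\alpha+i\theta\hat S}\Psi_{s_*}\|_\Sigma^2\le C\eps
\end{equation}
for some phases $\alpha,\theta$. The fraction of atoms in the vortex state $u$ is $s_*-O(\eps)$. The constant $C$ does not depend on $\eps$.}

{\bf Result C.} {\it For every $V$ and $g$, an arbitrarily small smooth symmetric change of $U$ makes (i) hold on all of $[0,1]$. It then persists under small changes of $U$. Condition (ii) holds on $[0,1]$ whenever $q>\Delta_1$.}

Together, B and C give a yield arbitrarily close to one in a generic fixed trap, at any $g$, once $q>\Delta_1$. Result B also applies at $q=0$, up to the first $s$ at which $A_s$ is singular.

The estimate (\ref{main}) carries the charges over to the actual wavefunction in the following sense. Take a compact solid torus of parallel loops that avoids the zeros of $u$. On each loop the $H^1$ norm of the error bounds its maximum. By Chebyshev's inequality, $\psi_0(T)$ has the winding number of $u$ on all but a fraction $O(\eps)$ of the loops.

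\section{Discrete vortex and vortex lattice states}
\label{vortices}

We first study $h=-\frac12\nabla^2+W$, where $W-V$ belongs to the space ${\cal C}$ of continuous symmetric functions vanishing at infinity. The spectrum is discrete, and the ground state $f$ is simple and positive. For $u$ we use componentwise absolute values of a tangent vector field, a device taken from Rohleder's work on hot spots~\cite{Rohleder}. Related positivity properties under reflection groups appear in Ref.~\cite{positive}.

The conjugation $u\mapsto u^*(x,-y,z)$ preserves ${\cal H}_0$ and commutes with $h$. It is therefore enough to work in the real space ${\cal R}$ of its fixed points. Elements of ${\cal R}$ transform as vector fields under all of $\Gamma$, and are determined by their values in one chamber cut out by the mirrors in $z>0$.

For a lattice, the cross section of the chamber is the triangle with vertices
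\begin{equation}
O=(0,0),\quad M=(l,0),\quad K=(l,\,l\tan\tfrac\pi n),
\end{equation}
where $l$ is half the lattice period. For a finite array it is the infinite wedge between the rays $OM$ and $OK$. An $H^1$ field on the chamber extends to ${\cal R}$ exactly when it vanishes at $z=0$ and is tangent to the side faces:
\begin{gather}
u_y=0\ \text{on }OM,\qquad u_x=0\ \text{on }MK,\nonumber\\
u_y=u_x\tan\tfrac\pi n\ \text{on }OK. \label{faces}
\end{gather}
Replacing $u$ in the chamber by $\tilde u=(|u_x|,|u_y|)$ preserves these conditions, the density, and the kinetic energy. If $u$ is a lowest eigenfunction, then so is $\tilde u$.

Consider the component of $\tilde u$ along $OK$. It solves the scalar eigenvalue equation and is even across that face. It is nonnegative and not identically zero in the union of the chamber and its mirror image. By Harnack's inequality it is strictly positive there, including on the open face. By (\ref{faces}), both $\tilde u_x$ and $\tilde u_y$ are positive on $OK$, and hence throughout the chamber. The same reflection argument gives $\tilde u_x>0$ on $OM$ and $\tilde u_y>0$ on $MK$.

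Thus $u_x$ and $u_y$ have no zeros in the chamber, and they have the same sign on $OK$. It follows that $u=\pm\tilde u$. Two such fields cannot be orthogonal, so $\mu_0$ is simple. We take $u=\tilde u$. Its only possible zeros with $z>0$ lie on the vertical edges, where (\ref{sector}) forces it to vanish.

In the chamber the phase of $u$ stays in $[0,\pi/2]$. It equals $0$ on $OM$, $\pi/n$ on $OK$, and $\pi/2$ on $MK$. Crossing the chamber counterclockwise around $O$, $K$, and $M$, it therefore changes by $\pi/n$, $\pi/2-\pi/n$, and $-\pi/2$. The first two values equal the opening angles, and the third is minus the opening angle. Every mirror image contributes the same amount, so the charges are $+1$, $+1$, and $-1$.

We now include the interaction. For $0<s<1$, minimize $E[\Psi_s]$ over normalized real symmetric $f$ and normalized $u\in{\cal R}$. A minimizer exists because $\Sigma$ is compactly embedded in $L^2$, and we may replace it by $|f|,\tilde u$. These are eigenfunctions of the operator (\ref{self}). They are not orthogonal to its lowest eigenfunctions, so they coincide with them. At $s=0$ or $1$ we minimize over the occupied component and define the other by (\ref{self}).

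Write $E_s=E[\Psi_s]$ and $\delta\rho=\rho-\rho_s$. For any normalized $\psi$ with $\langle\psi,\hat S\psi\rangle=s$, completing the square gives
\begin{align}
G\equiv E[\psi]-E_s={}&\sum_{j=+,0}\langle\psi_j,(h-\mu_j)\psi_j\rangle\nonumber\\
&+\langle\psi_-,A_s\psi_-\rangle+\tfrac g2\|\delta\rho\|^2. \label{G}
\end{align}
This holds for every solution of (\ref{self}). Each solution therefore minimizes $E$ at fixed $s$ and $\psi_-=0$, and all have the same density. This proves uniqueness.

Finally, let $\rho(s,W)$ be the density built from the lowest eigenfunctions of $-\frac12\nabla^2+W$. It is smooth in $W$ because the eigenvalues are simple. Its derivative is $-\Pi$, where
\begin{equation}
\Pi w=2(1-s)fR_+(wf)+2s\re[u^*R_0(wu)]
\end{equation}
and $R_j\ge0$ are the reduced resolvents of $h$ at $\mu_j$. The operator $\Pi$ is nonnegative on $L^2$. It maps ${\cal C}$ into $L^2$, and it is compact on ${\cal C}$ by elliptic regularity and the decay of $f$ and $u$. Hence $1+g\Pi$ is invertible on ${\cal C}$. The implicit function theorem, applied to $W-g\rho(s,W)=V$, gives smoothness up to the endpoints $s=0,1$. With $\sigma=|u|^2-f^2\not\equiv0$, first-order perturbation theory yields
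\begin{equation}
\label{convex}
\frac{dE_s}{ds}=\Delta_s,\qquad
\frac{d\Delta_s}{ds}=g\langle\sigma,(1+g\Pi)^{-1}\sigma\rangle>0 .
\end{equation}
This completes the proof of Result A.

\section{Locking of the resonance}
\label{dynamics}

To prove Result B we hold the relative phase of the two components at a value where the torque is positive. The difficulty is to show that the cloud is not heated during the long time $1/\eps$. An energy identity like (\ref{G}) and a phase correction like (\ref{J}) below are used for the scalar ground state in Ref.~\cite{BS}. Here the populations change, and the second component starts empty.

Choose $C_0\ge0$ with $A_s+C_0\ge1$ for all $s$, and put $\cG=G+C_0\|\psi_-\|^2$. Using the instantaneous value of $s$, write
\begin{equation}
\psi=e^{i\alpha+i\theta\hat S}\varphi,\qquad \varphi=\Psi_s+\eta .
\end{equation}
We abbreviate $(u_+,u_0)=(f,u)$ and $(a_+,a_0)=(\sqrt{1-s},\sqrt s)$. The phases are fixed by $\langle u_j,\varphi_j\rangle>0$.

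By (\ref{G}) and the spectral gaps, $\eta_-$ and the parts of $\eta_j$ orthogonal to $u_j$ are $O(\sqrt\cG)$ in $\Sigma$. The normalization and the value of $s$ give $\langle u_j,\varphi_j\rangle^2=a_j^2+O(\cG)$. In particular, for bounded $\cG$,
\begin{equation}
\label{Dbound}
|D[\psi]-D[\Psi_0]|\le C(\sqrt s+\sqrt\cG).
\end{equation}
We work first in the region
\begin{equation}
\label{region}
0<s\le s_*,\qquad \cG\le\delta_0s,
\end{equation}
with a small constant $\delta_0$. There
\begin{equation}
\label{eta}
\langle u_j,\eta_j\rangle=O(\cG/a_j),\quad \|\eta\|_\Sigma+\|\delta\rho\|=O(\sqrt\cG).
\end{equation}

{\it Motion of the phase.} For $j=+,0$, Eq.~(\ref{GP}) becomes
\begin{equation}
\label{phi}
i\dot\varphi_j=(h-\mu_j+g\,\delta\rho+\Omega_j)\varphi_j+\eps\tilde Y_j,
\end{equation}
where $\Omega_+=\dot\alpha+\mu_+$, $\Omega_0=\dot\alpha+\dot\theta-\Delta+\mu_0$, and $\tilde Y=e^{-i\alpha-i\theta\hat S}Y$. Differentiating $\im\langle u_j,\varphi_j\rangle=0$ gives
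\begin{equation*}
\Omega_j\langle u_j,\varphi_j\rangle=-ga_j\int|u_j|^2\delta\rho+O(\cG+\eps).
\end{equation*}
By (\ref{region}) and (\ref{eta}),
\begin{align}
\Omega_j&=-g\int|u_j|^2\delta\rho+O\Big(\frac{\cG+\eps}{a_j}\Big), \label{Omega}\\
\dot\theta&=\Delta-\Delta_s-g\int\sigma\,\delta\rho+O\Big(\frac{\cG+\eps}{\sqrt s}\Big). \label{theta}
\end{align}
The term linear in $\delta\rho$ is too large for our purpose, but it is a time derivative up to small errors. With a prime denoting $\partial_s$, define
\begin{equation}
\label{J}
J=2\sum_{j=+,0}a_j\im\langle u_j',\varphi_j\rangle .
\end{equation}
Since $\langle u_j',u_j\rangle=0$, we have $J=O(\sqrt\cG)$. Also $\dot a_j=O(\eps)$, so
\begin{equation*}
\dot J=-2\sum_ja_j\re\langle u_j',(h-\mu_j+g\,\delta\rho+\Omega_j)\varphi_j\rangle+O(\eps).
\end{equation*}
We evaluate the three terms up to $O(\cG+\eps)$. In the first we use
\begin{gather*}
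(h-\mu_j)u_j'=(\mu_j'-g\rho_s')u_j,\\
2\sum_ja_j\re(u_j^*\eta_j)=\delta\rho-|\eta|^2 .
\end{gather*}
By (\ref{eta}) it equals $g\int\rho_s'\,\delta\rho$. The second equals $-g\int\delta\rho\sum_ja_j^2(|u_j|^2)'$. The third is negligible by (\ref{Omega}). Since $\rho_s'=\sigma+\sum_ja_j^2(|u_j|^2)'$,
\begin{equation}
\label{Jdot}
\dot J=g\int\sigma\,\delta\rho+O(\cG+\eps).
\end{equation}
The corrected phase $\Theta=\theta+J$ therefore obeys
\begin{equation}
\label{Theta}
\dot\Theta=\Delta-\Delta_s+O\big((\cG+\eps)/\sqrt s\big).
\end{equation}

{\it Choice of the field.} We can make $\Theta$ follow any prescribed piecewise smooth continuous function $\Theta_*(t)$. To see this, put $\psi=e^{i\beta\hat S}\phi$ with $\dot\beta=\Delta$. The equation for $\phi$ has no term with $\Delta$, and $\beta$ enters only through the nonlinearity. Since $\Theta[\psi]=\Theta[\phi]+\beta$, we set $\beta=\Theta_*(t)-\Theta[\phi]$. This is a locally Lipschitz function of $\phi\in L^2$, so the resulting closed equation is well posed. Its solution defines $\Delta(t)=\dot\beta$. By uniqueness, applying this precomputed field reproduces the same solution, and no measurement is needed.

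By (i), (\ref{Dtheta}), and compactness, $[0,s_*]$ is covered by finitely many overlapping intervals with the following property. On each of them some fixed phase $\theta_k$ gives $\partial_\theta D\ge c\sqrt s$, with $c>0$. On the first we take $\theta_1=-\frac\pi2\,{\rm sgn}\,d_1(0)$.

We hold $\Theta_*$ at $\theta_k$, up to $O(\eps)$, until $s$ reaches the middle of the overlap with the next interval. We then change it to $\theta_{k+1}$ in one unit of time. While $\Theta_*$ is held, the true torque differs from $\partial_\theta D(s,\theta_k)$ by $O(\sqrt\cG+\eps\sqrt s)$. For small $\delta_0$ this gives
\begin{equation}
\label{rate}
c\eps\le\frac{d\sqrt s}{dt}\le C\eps .
\end{equation}
Each change of $\Theta_*$ shifts $s$ by only $O(\eps)$.

{\it Heating.} Eqs.~(\ref{balance}), (\ref{convex}), and (\ref{Theta}) give
\begin{align}
\frac{d}{dt}(G+\eps D)&=(\Delta-\Delta_s)\dot s\nonumber\\
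&=O\big(\eps(\cG+\eps+|\dot\Theta_*|)\big). \label{heat}
\end{align}
The factor $1/\sqrt s$ has cancelled against $\dot s=O(\eps\sqrt s)$.

It remains to control $\psi_-$, which obeys
\begin{equation*}
i\dot\eta_-=(A_s+g\,\delta\rho+2\Omega_0-\Omega_+)\eta_-+\eps\tilde Y_- .
\end{equation*}
Let $Z$ be the value of $\tilde Y_-$ at $\eta=0$. It equals $\sqrt s$ times a smooth function of $\sqrt s$ and $\theta$. By (ii) the same is true of $X=A_s^{-1}Z$, with values in the domain of $h$. Using (\ref{Omega}), (\ref{Jdot}), and $\dot\theta=\dot\Theta_*-\dot J$, we find
\begin{align*}
\frac d{dt}\|\eta_-\|^2&=2\eps\im\langle\eta_-,Z\rangle+O(\eps\cG),\\
\frac d{dt}\re\langle\eta_-,X\rangle&=-\im\langle\eta_-,Z\rangle+O(\cG+\eps+|\dot\Theta_*|).
\end{align*}
Combining these with (\ref{heat}),
\begin{multline}
\label{Lyap}
\frac d{dt}\big[\cG+\eps D+2C_0\eps\re\langle\eta_-,X\rangle\big]\\
=O\big(\eps(\cG+\eps+|\dot\Theta_*|)\big).
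\end{multline}

{\it Start and end of the sweep.} At $t=0$ the phase $\theta$ is undefined. We therefore begin with $\Delta=\Delta_0$ for a large time $t_0$ independent of $\eps$. On this interval $\psi=e^{-i\mu_+t}\Psi_0+O(\eps)$. Since $Y_-(\Psi_0)=0$ and $\langle u,Y_0(\Psi_0)\rangle=d_1(0)/\sqrt2$, Eq.~(\ref{GP}) gives $\|\psi_-\|=O(\eps^2)$ and
\begin{equation}
\langle u,\psi_0\rangle=-\frac{i\eps t\,d_1(0)}{\sqrt2}\,e^{-i\mu_+t}+O(\eps^2).
\end{equation}
These error terms depend on $t_0$, while the constants $c,C$ below do not.

For small $\eps$ we obtain $c\eps t_0\le\sqrt{s(t_0)}\le C\eps t_0$ and $\Theta(t_0)=\theta_1+O(\eps)$. Conservation of $E+\eps D-\Delta_0s$ and convexity of $E_s$ give $G+\eps D\le\eps D[\Psi_0]$. With (\ref{Dbound}) this implies $\cG(t_0)\le C\eps^2t_0$. Thus $\cG/s\le C/t_0$, and for large $t_0$ the state lies inside the region (\ref{region}). We start the locking with $\Theta_*=\Theta(t_0)$.

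As long as (\ref{region}) holds, (\ref{rate}) gives $c\eps t\le\sqrt s\le C\eps t$, and so $t\le C/\eps$. Integrating (\ref{Lyap}) and using (\ref{Dbound}),
\begin{equation}
\cG(t)\le C\eps^2t+C\eps\int_{t_0}^t\cG\,dt' .
\end{equation}
The finitely many changes of $\Theta_*$ each contribute $O(\eps)$. They occur at $t\ge c/\eps$ and are included in the first term. Gronwall's inequality now gives
\begin{equation}
\cG\le C\eps^2t,\qquad \cG/s\le C/t_0 .
\end{equation}
Choose $t_0$ so that $C/t_0<\delta_0/2$. The solution then cannot leave (\ref{region}) before $s$ reaches $s_*$. This happens at a time $T\le C/\eps$, with $\cG\le C\eps$, and (\ref{eta}) gives (\ref{main}) and the stated population.

By (\ref{Theta}) and $\sqrt s\ge c\eps$, the field is bounded. This proves Result B. Once $s$ is of order one, the field is simply $\Delta=\Delta_{s(t)}+O(\eps)$, except while $\Theta_*$ is being changed.

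\section{Dipolar transition amplitudes}
\label{amplitudes}

We turn to Result C. Its last statement follows from $h\ge\mu_+$, which gives $A_s\ge2(q-\Delta_s)\ge2(q-\Delta_1)$. Persistence of (i) follows from continuity. We must show that a common zero of $d_1$ and $d_2$ can always be removed.

The amplitudes (\ref{d12}) are functionals of $W=V+g\rho_s$ alone. At fixed $s$, the map $V\mapsto W$ is a local diffeomorphism by Sec.~\ref{vortices}. The key fact is the following. {\it If $d=b_1d_1+b_2d_2$, with $b_1^2+b_2^2=1$, is stationary with respect to $W$, then its second variation has rank at least three.}

We test it with rapidly oscillating perturbations, as in small-amplitude homogenization~\cite{Tartar}. Let $\xi=\xi_0({\bf r})\cos(k\,{\bf e}\cdot{\bf r})$, where ${\bf e}$ is a unit vector and $\xi_0$ is smooth with compact support in the open chamber. Extend $\xi$ by symmetry. The positive function $f_t=f\sqrt{1+t\xi}$ is the ground state of the potential
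\begin{equation}
W_t=W+\frac{\nabla^2f_t}{2f_t}-\frac{\nabla^2f}{2f}.
\end{equation}
We compute the $t^2$ coefficient of $d(W_t)$ as $k\to\infty$. The normalization of $f_t$ can be ignored because $\int f^2\xi\to0$.

Put $u_t=f_tv_t$ and $v_t=v+tv^{(1)}+t^2v^{(2)}+\dots$. The eigenvalue equation is
\begin{equation}
\label{weak}
\tfrac12\int f_t^2\,\nabla p\cdot\nabla v_t=\omega_t\int f_t^2\,p\cdot v_t
\end{equation}
for all test fields $p$, with $\int f_t^2|v_t|^2=1$. At $t=0$ it reads $Lv=0$, where $L=-\frac1{2f^2}\nabla\cdot f^2\nabla-\Delta_s$. We write $(\cdot,\cdot)$ for the scalar product with weight $f^2$.

At first order, $\partial_t\omega_t$ and $(v,v^{(1)})$ are integrals of $\xi$ against fixed functions and tend to zero. The equation is $Lv^{(1)}=\frac12\nabla\xi\cdot\nabla v+o(1)$. It is solved by $-k^{-1}\xi_0\sin(k\,{\bf e}\cdot{\bf r})\,\partial_{\bf e}v$, up to a residual that tends to zero in $H^{-1}$. The spectral gap then gives, in the weighted $L^2$ norm,
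\begin{equation}
v^{(1)}=o(1),\qquad \nabla v^{(1)}=-\xi\,{\bf e}\otimes\partial_{\bf e}v+o(1).
\end{equation}
At second order the normalization gives $(v,v^{(2)})\to0$. For $p$ orthogonal to $v$, Eq.~(\ref{weak}) gives, per chamber,
\begin{equation}
\label{v2}
(Lp,v^{(2)})\to\tfrac14\int f^2\xi_0^2\,\partial_{\bf e}p\cdot\partial_{\bf e}v .
\end{equation}

The functional $d$ is a bounded quadratic form on $L^2$ in the pair $(f_t^2,f_t^2v_t)$. Let $B$ be its gradient with respect to the second entry at $t=0$. Let $p$ be the solution of $Lp=B-(v,B)v$ orthogonal to $v$. It is smooth and has the symmetry of $v$.

The $t^2$ coefficient of $d$ has two parts. One is $(B,v^{(2)}+\xi v^{(1)})$, whose limit is (\ref{v2}). The other is the quadratic form evaluated on $(f^2\xi,f^2\xi v)+o(1)$. On these oscillating fields $P$ acts as ${\bf e}{\bf e}^T$ in the limit. The total limit per chamber is $\frac14\int f^2\xi_0^2Q_{\bf e}$, with
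\begin{align}
Q_{\bf e}={}&\partial_{\bf e}p\cdot\partial_{\bf e}v+4b_1f^2e_z({\bf e}\cdot v)\nonumber\\
&+2b_2f^2\big[({\bf e}\cdot v)^2-({\bf e}\cdot iv)^2\big].
\end{align}

Suppose that $Q_{\bf e}$ vanishes for all ${\bf e}$ and ${\bf r}$. Near $z=0$ write $v=z\hat v(x,y)+O(z^3)$ and $p=z\hat p(x,y)+O(z^3)$. On the open segment $OM$ both $\hat v$ and $\hat p$ point along $x$. There $\hat v_x>0$ by Sec.~\ref{vortices} and Hopf's boundary lemma.

The coefficient of $e_z^2$ at $z=0$ gives $\hat p\cdot\hat v=0$ everywhere. The coefficient of $e_xe_z$, at order $z$, is $\partial_x(\hat p\cdot\hat v)+4b_1f^2\hat v_x$. Hence $b_1=0$. On $OM$ the relation $\hat p\cdot\hat v=0$ forces $\hat p=0$, and so $\partial_x\hat p=0$. The coefficient of $e_x^2$ there, at order $z^2$, is then $2b_2f^2\hat v_x^2$. Hence $b_2=0$, a contradiction.

So some $Q_{\bf e}$ has a strict sign on an open set. Take three envelopes $\xi_0$ with disjoint supports in that set. At a stationary point the $t^2$ coefficient is half the second variation. By polarization, its $3\times3$ matrix on the three perturbations tends to a nonsingular diagonal matrix. This proves the key fact. The rank at a stationary point is unchanged by a diffeomorphism, so the fact also holds with $V$ as the variable.

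The rest is a count of dimensions. The pairs $(s,b)\in[0,1]\times S^1$ at which $d$ is stationary form a compact set. Near each of them, three smooth compactly supported symmetric perturbations have a nonsingular matrix of second variations. A finite cover gives a family $V+\sum_{i=1}^mt_iV_i$. For small $t$, all stationary triples $(s,b,t)$ lie on finitely many submanifolds of codimension three. These have dimension $m-1$, so their projection to $t$ has measure zero. After an arbitrarily small change of $V$, the gradients of $d_1$ and $d_2$ are therefore linearly independent for every $s$.

By compactness, they remain independent when restricted to a suitable new finite family with $m'$ parameters. In that family the set $d_1=d_2=0$ has dimension $m'-1$ in the space of $(s,t)$. The set $d_1(0)=0$ has dimension $m'-1$ in the space of $t$. Almost every small $t$ avoids both, which proves Result C.

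\section{The square plaquette}
\label{square}

The potential of Ref.~\cite{source} has $U=V_0(\cos^2k_0x+\cos^2k_0y)$. At $g=0$ it separates. Let $\chi_a$ be the one-dimensional eigenfunctions along $x$, with energies $\lambda_a$ and with $\chi_1$ the lowest odd one. Let $\zeta_a$ be those along $z$. Then $f=\chi_0(x)\chi_0(y)\zeta_0(z)$, and $u$ is the case $a=1$ of
\begin{equation}
\label{ua}
u^{[a]}=\frac{\chi_a(x)\chi_0(y)+i\chi_0(x)\chi_a(y)}{\sqrt2}\,\zeta_1(z).
\end{equation}
Inserting $k^{-2}=\int_0^\infty e^{-tk^2}dt$ in (\ref{d12}) gives
\begin{equation}
\label{d1sep}
d_1=-2\sqrt2\int_0^\infty\! I_t(\chi_0,\chi_a)\,I_t(\zeta_0,\zeta_1)\,\langle\chi_0^2,e^{t\partial^2}\chi_0^2\rangle\,dt,
\end{equation}
where $I_t(\chi_0,\chi_a)=\langle\chi_0^2,e^{t\partial^2}\partial(\chi_0\chi_a)\rangle$.

On the line, with $r=\chi_1/\chi_0$ and the heat kernel $K_t$, symmetrization gives
\begin{multline*}
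I_t(\chi_0,\chi_1)=\frac1{4t}\iint\chi_0^2(x)\chi_0^2(x')K_t(x-x')\\
\times(x-x')[r(x)-r(x')]\,dx\,dx' .
\end{multline*}
The ratio $r$ is strictly monotone, because the Wronskian $\chi_0^2\,\partial r$ vanishes at infinity and its derivative changes sign only at $x=0$. So $I_t$ has a fixed sign, and the same holds for $\zeta_0,\zeta_1$. In the periodic case with $V_0>0$, both $\partial(\chi_0^2)$ and $\chi_0\chi_1$ are odd and have a fixed sign on half a period. The heat flow preserves this property, so again $I_t$ has a fixed sign.

Thus $d_1\ne0$ at every barrier height $V_0>0$. By continuity, (i) holds on $[0,1]$ for all sufficiently small $g$, with no change of the trap.

In an isolated plaquette ($\omega_\bot>0$), Result A shows that the state with local vortices is never the lowest one in ${\cal H}_0$. At $g=0$ it is $u^{[3]}$. By Sturm's theorem $\chi_3$ has three simple zeros, with slopes of alternating sign. Hence $u^{[3]}$ has exactly nine vortex lines at every $V_0$. They form a checkerboard of five positive and four negative charges.

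We can fill this state when all interactions are weak, that is, for $\eps\to0$ at fixed $g/\eps$. Put $\Delta_*=\lambda_3-\lambda_0+\omega_z$. Assume that the two splittings $\lambda_3-\lambda_2$ and $\lambda_1-\lambda_0$ differ, and that $\omega_z$ and $q$ avoid the values giving accidental degeneracies. At $\Delta=\Delta_*$, the eigenvalue $\mu_+$ of the linear part of (\ref{GP}) then has exactly two eigenvectors obeying (\ref{sector}), namely $(f,0,0)^T$ and $(0,u^{[3]},0)^T$.

Their coupling (\ref{d1sep}) is analytic in $V_0$. It is nonzero at $V_0=0$, where $\chi_0\chi_3\propto\partial^3(\chi_0^2)$ and $I_t$ has a fixed sign. It is therefore nonzero except at isolated barrier heights.

On the span of the two vectors, the interaction energy is $\eps$ times an expression of the form (\ref{Dtheta}). The amplitudes are constant, and $D_0$ is a quadratic polynomial that now includes the density interaction. The field
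\begin{equation}
\Delta=\Delta_*+\eps[D_0'(s)-(1-2s)d_2]
\end{equation}
keeps $\theta=-\frac\pi2\,{\rm sgn}\,d_1$ in the projected equation. Then $\dot s=\eps|d_1|\sqrt{2s(1-s)^3}$, and
\begin{equation}
\label{explicit}
s(t)=\frac{(\eps d_1t)^2}{2+(\eps d_1t)^2}\longrightarrow1 .
\end{equation}

The part of the nonlinearity orthogonal to the span is removed by an $O(\eps)$ correction, obtained by applying the reduced resolvent. The corrected function solves (\ref{GP}) up to $O(\eps^2)$ in the domain of $h$. On this domain the nonlinearity is locally Lipschitz with constant $O(\eps)$. Gronwall's inequality then shows that the true solution follows the projected one within $O(\eps)$ for $t\le C/\eps$, for any fixed $C$.

\section{Stability of topological states}
\label{stability}

Let $q>\Delta_1$, so that all terms in (\ref{G}) are nonnegative. For $s_0<1$ and a constant field $\Delta=\Delta_{s_0}$, the quantity
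\begin{equation}
\label{conserved}
G+\big[E_s-E_{s_0}-\Delta_{s_0}(s-s_0)\big]+\eps D
\end{equation}
is conserved. By (\ref{convex}), the bracket is at least $c(s-s_0)^2$.

Suppose that the field is held at $\Delta_{s_*}$ after the sweep. Then $G+(s-s_*)^2=O(\eps)$ at all later times. The estimate (\ref{main}), with time-dependent phases, and its consequence for the winding numbers therefore hold forever. The same argument shows that the state is stable against small perturbations obeying (\ref{sector}).

The conservation law also explains why a sweep is needed. Start from $\Psi_0$ and keep the field at the resonance $\Delta_0$. Eqs.~(\ref{conserved}) and (\ref{Dbound}) give $G+cs^2\le C\eps(\sqrt s+\sqrt G)$, so that
\begin{equation}
s(t)\le C\eps^{2/3}\quad\text{for all }t .
\end{equation}
Another constant field adds $(\Delta-\Delta_0)s$ to the right-hand side of the first inequality. The bound thus holds for every $\Delta\le\Delta_0+O(\eps^{2/3})$. The first transferred atoms shift the resonance and stop the transfer.

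\section{Conclusions}
\label{conclusions}

We have shown that the small yield of the resonant Einstein-de Haas effect in an array of microtraps can be overcome with a uniform field. For a generic symmetric trap, any repulsive density interaction, and a large enough quadratic Zeeman shift, a phase-locked sweep reaches any yield below one in a time $O(1/\eps)$. A constant resonant field reaches at most $O(\eps^{2/3})$. The vortices of the resulting state are fixed by the symmetry group, at every barrier height.

These statements concern mean-field dynamics with exact symmetry. They do not cover field noise or symmetry-breaking perturbations, which may bend the nodal plane at large $g$. The constants have not been evaluated, so we predict no yield for a particular experiment. The nine-vortex state of an isolated plaquette has been treated only for weak interactions, and its conversion at large $g$ remains open.

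\end{document}
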